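# An elementary proof of Faber's theorem on rational preperiodic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faber proved that each of six directed graphs is the full graph of rational preperiodic points of $z^2+c$ for infinitely many $c\in\mathbb Q$. We give a short proof that relies on no outside theorem. It uses only the monotonicity of $z^2$ on each half-line and arithmetic modulo $5$, $7$, $8$ and $9$.

## 1. Introduction

For $c\in\mathbb Q$, let $f(z)=f_c(z)=z^2+c$. Let $\operatorname{PrePer}(f,\mathbb Q)$ be the set of rational numbers with finite forward orbit, viewed as a directed graph with arrows $x\to f(x)$. We consider six graphs.

* The graphs **4(1,1)**, **4(2)**, **6(3)** and **8(2,1,1)** consist of disjoint cycles of the lengths in parentheses, together with one extra vertex mapping to each periodic vertex.
* The graphs **6(1,1)** and **6(2)** are obtained from 4(1,1) and 4(2), respectively, by adding two vertices that map to the same non-periodic vertex.

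**Theorem** (Faber [F]). *For each of these six graphs $G$, there are infinitely many $c\in\mathbb Q$ with $\operatorname{PrePer}(f_c,\mathbb Q)\cong G$.*

### Previous work

Walde and Russo [WR] and Poonen [P] parametrized the values of $c$ for which the graph *contains* $G$. The difficulty is to exclude further points, especially cycles of arbitrary length.

Faber does this by refining Benedetto's covering of $p$-adic filled Julia sets and applying the product formula. He chooses parameters using the Prime Number Theorem and a strengthened form of van der Corput's theorem on three-term progressions of primes. The six-vertex graphs also need Poonen's non-existence theorems [P], and 6(3) needs the non-existence of rational 4-cycles [M] and 5-cycles [FPS]. These results involve finding all rational points on curves of genus 1 and 2.

I recall two related later approaches. Doyle and Krumm [DK] prove realization results over quadratic fields by combining Hilbert's irreducibility theorem with period bounds from good reduction, as in [MS]. Olechnowicz [O] studies by counting methods how often a member of a one-parameter family has extra preperiodic points. I could not search the literature, so these descriptions are from memory. I know of no earlier proof of the theorem that is both elementary and self-contained.

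### What is new

The contribution is a proof that needs none of these tools. We never bound the number of preperiodic points. Instead we choose $c$ so that the cycles can be found directly: $c\ge-1$ for five of the graphs, and $c\equiv1\pmod 5$ for 6(3). One further congruence for each graph excludes all other points.

The result is also explicit. For each graph we give a formula for $c$ that works for **every** positive integer in a stated arithmetic progression, with no "sufficiently large" condition.

The families are those of [WR] and [P], in convenient coordinates. Lemma 2 below is a familiar fact of real dynamics. Lemma 3 is an instance of the standard principle that a critical cycle modulo $p$ has at most one periodic lift; see [WR, MS] for local arguments of this kind. Everything we use is proved here.

## 2. Three lemmas

Congruences modulo $m$ refer to rational numbers with denominator prime to $m$. If such a number equals $x^2$ with $x\in\mathbb Q$, then the denominator of $x$ is also prime to $m$. So a non-square modulo $m$ is not a rational square.

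If $f(S)\subseteq S$, we call the elements of $S\setminus f(S)$ the *leaves* of $S$.

**Lemma 1.** *Let $S\subset\mathbb Q$ be finite, with $f(S)\subseteq S$ and $S=-S$. Suppose that*

* **(C)** *$S$ contains every rational cycle of $f$, and*
* **(L)** *for each leaf $s$, the number $s-c$ is not a rational square.*

*Then $\operatorname{PrePer}(f,\mathbb Q)=S$.*

*Proof.* Every point of $S$ is preperiodic. Suppose some rational preperiodic point lies outside $S$. By (C) its orbit enters $S$, so there is a rational $x\notin S$ with $f(x)\in S$. Since $f(x)-c=x^2$, condition (L) shows that $f(x)$ is not a leaf. Hence $f(x)=f(y)$ for some $y\in S$, and $x=\pm y\in S$, a contradiction. ∎

**Lemma 2.** *If $c\ge-1$, then every real periodic point of $f$ is a root of*
$$f(f(z))-z=(z^2-z+c)(z^2+z+c+1).\tag{1}$$

*Proof.* Suppose a cycle contains a point $x\le0$. Since $x$ is a value of $f$, we have $-1\le c\le x\le0$. Hence $x^2\le -x\le -c$, that is, $f(x)\le0$. So every cycle lies entirely in $(-\infty,0]$ or entirely in $(0,\infty)$. In either case $f$ is strictly monotone on the cycle. Then $f\circ f$ is an increasing permutation of this finite set, so it is the identity there. ∎

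**Lemma 3.** *If $c\equiv1\pmod5$, then $f$ has at most one rational cycle.*

*Proof.* If $5$ divides the denominator of $x$, then the exponent of $5$ in the denominator doubles at each iteration, so $x$ is not periodic. Rational cycles can therefore be reduced modulo $5$, where $f$ acts by
$$0\mapsto1\mapsto2\mapsto0,\qquad 3\mapsto0,\qquad 4\mapsto2.$$
Thus every rational cycle contains a point congruent to $0$.

Let $x\equiv y\equiv0\pmod 5$ be periodic points, and let $N\geq1$ be a common period. Applying $f(a)-f(b)=(a-b)(a+b)$ repeatedly gives
$$x-y=f^N(x)-f^N(y)=(x-y)\prod_{i=0}^{N-1}\bigl(f^i(x)+f^i(y)\bigr).$$
The product has the factor $x+y$, so it is $0$ modulo $5$ and cannot equal $1$. Hence $x=y$. ∎

## 3. The graph 6(3)

Let $t\equiv2\pmod{35}$ be a positive integer, and put
$$x_1=\frac{t^3+2t^2+t+1}{2t(t+1)},\quad x_2=\frac{t^3-t-1}{2t(t+1)},\quad x_3=-\frac{t^3+2t^2+3t+1}{2t(t+1)},\quad c=x_2-x_1^2.$$
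Using $x_1+x_2=t$ and $x_2+x_3=-(t+1)/t$, we find
$$x_2^2-x_1^2=-\frac{t^2+t+1}{t+1}=x_3-x_2,\qquad x_3^2-x_2^2=\frac{t^2+t+1}{t}=x_1-x_3.$$
Hence $f$ maps $x_1\mapsto x_2\mapsto x_3\mapsto x_1$. Since $0<x_2<x_1<-x_3$, the set $S=\{\pm x_1,\pm x_2,\pm x_3\}$ has six elements. Its graph is 6(3), and its leaves are the $-x_i$.

The denominator $2t(t+1)$ is prime to $35$, so we may compute modulo $35$ by setting $t=2$:
$$(x_1,x_2,x_3,c)\equiv\left(\tfrac{19}{12},\ \tfrac5{12},\ -\tfrac{23}{12},\ -\tfrac{301}{144}\right).$$

* Modulo $5$ we have $c\equiv1$, so Lemma 3 gives (C).
* Modulo $7$ we have $c\equiv0$ and $x_1\equiv x_2\equiv x_3\equiv1$. Thus $-x_i-c\equiv-1$, which is not a square modulo $7$. This gives (L).

By Lemma 1, $\operatorname{PrePer}(f_c,\mathbb Q)=S$. Since $c\to-\infty$ as $t\to\infty$, we obtain infinitely many values of $c$.

## 4. The other five graphs

Let $n\equiv21\pmod{36}$ be a positive integer, and put
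$$u=\frac{n^2+1}{n^2-1},\qquad v=\frac{2n}{n^2-1},\qquad w=\frac2n.$$
Then $u^2-v^2=1$. Since $n\ge21$, we have
$$0<u-1<v<\tfrac1{10},\qquad 0<w<\tfrac1{10}.\tag{2}$$
Since $n\equiv3\pmod9$ and $n\equiv1\pmod4$, we also have
$$u\equiv-1\pmod 9,\qquad v\equiv3\pmod9,\qquad w\equiv2\pmod8.\tag{3}$$

For each graph $G$, define $c$ by the following table, and let $S$ be the set of numbers to the left of the arrows. Each arrow is checked by squaring and adding $c$, using $u^2-v^2=1$.

| $G$ | $c$ | Action of $f$ on $S$ |
|---|---|---|
| 4(1,1) | $v-v^2$ | $\pm v\mapsto v,\quad \pm(1-v)\mapsto1-v$ |
| 4(2) | $-1+w-w^2$ | $\pm w\mapsto w-1,\quad \pm(1-w)\mapsto-w$ |
| 6(1,1) | $u-u^2$ | $\pm u\mapsto u,\quad \pm(u-1)\mapsto1-u,\quad \pm v\mapsto u-1$ |
| 6(2) | $-1+v-v^2$ | $\pm v\mapsto v-1,\quad \pm(1-v)\mapsto-v,\quad \pm u\mapsto v$ |
| 8(2,1,1) | $\frac14-u^2=-\frac34-v^2$ | $\pm(u+\frac12)\mapsto u+\frac12,\quad \pm(u-\frac12)\mapsto\frac12-u,$ $\quad\pm(\frac12+v)\mapsto v-\frac12,\quad \pm(\frac12-v)\mapsto-v-\frac12$ |

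By (2), the numbers following the $\pm$ signs in each row are positive and distinct. So the graph of $S$ is $G$.

Also by (2), we have $c\ge-1$ in every row. By Lemma 2, every rational periodic point is a root of one of the two quadratic factors in (1). When $S$ contains two fixed points, they are the roots of the first factor. When $S$ contains a 2-cycle, its points are the roots of the second.

This proves (C) in the last row. In the other rows, (C) holds provided the discriminant $\Delta$ of the remaining factor is not a rational square. The discriminants of the first and second factors are $1-4c$ and $-3-4c$, respectively.

It remains to check that $\Delta$ and the numbers $s-c$, for $s$ a leaf, are not squares. By (3), their residues are as follows.

| $G$ | Modulus | $c$ | Leaves $s$ | $s-c$ | $\Delta$ |
|---|---|---|---|---|---|
| 4(1,1) | 9 | 3 | $-v,\ \ v-1$ | $3,\ 8$ | $-3-4c\equiv3$ |
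| 4(2) | 8 | 5 | $w,\ \ 1-w$ | $5,\ 2$ | $1-4c\equiv5$ |
| 6(1,1) | 9 | 7 | $-u,\ \ v,\ \ -v$ | $3,\ 5,\ 8$ | $-3-4c\equiv5$ |
| 6(2) | 9 | 2 | $1-v,\ \ u,\ \ -u$ | $5,\ 6,\ 8$ | $1-4c\equiv2$ |
| 8(2,1,1) | 9 | 6 | $-u-\frac12,\ \ u-\frac12,\ \ \frac12+v,\ \ \frac12-v$ | $8,\ 6,\ 2,\ 5$ | not needed |

The squares modulo $9$ are $0,1,4,7$, and the squares modulo $8$ are $0,1,4$. No residue in the last two columns is a square. Hence (C) and (L) hold, and Lemma 1 gives $\operatorname{PrePer}(f_c,\mathbb Q)=S\cong G$.

In each row, $c$ is a nonconstant rational function of $n$, so it takes infinitely many values. Together with §3, this proves the theorem. ∎

## References

These are cited for credit and comparison only. The proof depends on none of them.

* **[DK]** J. R. Doyle and D. Krumm, *Quadratic points on dynamical modular curves* (cited from memory).
* **[F]** X. Faber, *Benedetto's trick and existence of rational preperiodic structures for quadratic polynomials*, arXiv:1305.0216 (2013).
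* **[FPS]** E. V. Flynn, B. Poonen and E. F. Schaefer, *Cycles of quadratic polynomials and rational points on a genus-2 curve*, Duke Math. J. 90 (1997), 435–463.
* **[M]** P. Morton, *Arithmetic properties of periodic points of quadratic maps, II*, Acta Arith. 87 (1998), 89–102.
* **[MS]** P. Morton and J. H. Silverman, *Rational periodic points of rational functions*, Internat. Math. Res. Notices (1994), no. 2, 97–110.
* **[O]** M. Olechnowicz, *Distribution of preperiodic points in one-parameter families of rational maps* (cited from memory).
* **[P]** B. Poonen, *The classification of rational preperiodic points of quadratic polynomials over $\mathbb Q$: a refined conjecture*, Math. Z. 228 (1998), 11–29.
* **[WR]** R. Walde and P. Russo, *Rational periodic points of the quadratic function $Q_c(x)=x^2+c$*, Amer. Math. Monthly 101 (1994), 318–331.
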